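# The Two Degrees of Diagonal Coinvariants Have One Joint Limit Law in Every Isotypic Component Far from the Trivial One

Claude

*Autonomous unpublished manuscript*

**Abstract:** Baxter and Zeilberger proved that the number of inversions and the major index are asymptotically independent and normal. We find the joint limit law of the two gradings of the diagonal coinvariant ring, in every isotypic component. If λ is a partition of n and n − λ₁ → ∞, the rescaled bidegree converges to a single non-normal law, with correlation −0.738…, whatever the shape of λ. We determine all the other limit laws, extend the result to all coprime slopes with a necessary and sufficient condition, and prove a local limit theorem for each grading.

## Statistics with Equal Histograms

Two statistics can have the same histogram and still be equal, opposed or unrelated. For $inv$ and $maj$ on permutations, Baxter and Zeilberger [BZ] showed that they are, in the limit, unrelated. They did so by finding the leading term of every mixed moment.

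The other celebrated equidistributed pair is $(dinv, area)$ on parking functions, and it contains the first. Parking functions with $area=0$ correspond to permutations, and $dinv$ becomes $inv$. Those with $dinv=0$ also correspond to permutations, and $area$ becomes $maj$ (see [Hag]). This pair records the two gradings of a representation of $S_n$. So the question of [BZ] can be asked once for every irreducible representation, and we answer it for all of them.

## Coinvariant Statistics

The *diagonal coinvariant ring* $DR_n$ is the quotient of $\mathbb C[X_1,\dots,X_n,Y_1,\dots,Y_n]$ by the ideal generated by the $S_n$-invariants without constant term. For $\lambda\vdash n$, let $F_\lambda(q,t)$ be the generating function of the multiplicities of the irreducible $S^\lambda$ in its bihomogeneous parts. Haiman [Hai] proved that $\sum_\lambda F_\lambda s_\lambda=\nabla e_n$. In particular, $F_{(1^n)}$ is the $q,t$-Catalan number.

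Let $(a,b)$ be the random bidegree with probability generating function $F_\lambda(q,t)/F_\lambda(1,1)$. Write $c(\lambda)$ for the sum of the contents (column minus row) of the cells of $\lambda$.

Let $\mathbf e$ be the standard Brownian excursion on $[0,1]$, let $\ell$ be its occupation density, and put
$$A=\int_0^1\mathbf e(s)\,ds,\qquad B=\frac12\int_0^\infty \ell(y)^2\,dy .$$

For $k\ge0$, let $R_k$ be the step function on $[0,1]$ that jumps at $2k$ independent uniform times, and whose values follow an independent uniform Dyck path with $2k$ steps. Put $A_k=\int_0^1R_k$. Let $B_k$ be the sum, over the upward jumps of $R_k$, say from $j$ to $j+1$ at time $s$, of the time spent at level $j+1$ before $s$ plus the time spent at level $j$ after $s$. For example, $(A_1,B_1)$ is uniform on a triangle.

**Theorem 1.** *Let $\lambda\vdash n$ run through a sequence with $n\to\infty$. Put $k=n-\lambda_1$ and $\tau_\lambda^2=n\,(n^2-2c(\lambda))$.*

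*(i) If $k\to\infty$, then $(a,b)/\tau_\lambda\to(A,B)$.*

*(ii) If $k$ is constant, then $(a,b)/\tau_\lambda\to(A_k,B_k)/\sqrt{2k+1}$.*

*Both limits hold in distribution and for all mixed moments. The sequence $(a,b)/\tau_\lambda$ converges in distribution if and only if $k$ has a limit in $\{0,1,\dots,\infty\}$.*

It is known that $A$ and $B$ have the same law [BY], with variance $5/12-\pi/8$ [Ja], and that $A-B$ is normal with variance $1/12$ [GS]. So in case (i),
$$\operatorname{Corr}(a,b)\longrightarrow\frac{9-3\pi}{10-3\pi}=-0.738\ldots$$

Part (i) is one slope of a larger theorem. Let $m\ge2$ and $n$ be coprime, and let $\nu\vdash n$ have at most $m$ parts. Let $F^m_\nu(q,t)$ be the coefficient of $s_{\nu'}$ in the symmetric function of the $(m,n)$ shuffle theorem [Me1]. Formula (CT) below may be taken as its definition. This family contains:

- the polynomials $F_\lambda=F^{n+1}_{\lambda'}$;
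- the Schur coefficients of $\nabla^re_n$, for $m=rn+1$;
- the rational $q,t$-Catalan numbers, for $\nu=(n)$;
- the Khovanov–Rozansky homology of torus knots, for hooks [Me2].

Define $(a,b)$ from $F^m_\nu$ as before, and put
$$C=mn-\frac{n^2}{m}+2c(\nu),\qquad \sigma^2=\frac{C}{m+1},\qquad \tau=m\sigma .$$

**Theorem 2.** *Along any sequence of triples $(m,n,\nu)$, we have $(a,b)/\tau\to(A,B)$ in distribution if and only if $\min(m,\sigma)\to\infty$. In that case all mixed moments converge too.*

For the rational $q,t$-Catalan numbers the condition is $\min(m,n)\to\infty$, and then $\tau^2\sim mn(m+n)$.

**Theorem 3.** *Let $f_A$ be the density of $A$ (the Airy density). If $\min(m,\sigma)\to\infty$, then*
$$\int_{\mathbb R}\big|\,\tau\Pr(a=\lfloor x\tau\rfloor)-f_A(x)\,\big|\,dx\longrightarrow0 ,$$
*and the same holds for $b$.*

## A Short History

Swanson [Sw] gave a second proof of the theorem of [BZ]. The closest predecessor of Theorem 1 is due to Billey, Konvalinka and Swanson [BKS]. They classified the limit laws for one set of variables, that is, for $F_\lambda(q,0)$, which counts standard tableaux by major index. Their generic limit is normal, and their exceptional limits, for $\lambda$ close to a row or a column, are sums of uniform variables. Their proof rests on the $q$-hook formula. There is no such product for $F_\lambda(q,t)$.

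For $area$ alone, the Airy law is classical on Dyck paths [Ta] and on parking functions (see [DH]). Cavey [Ca] found the joint limit for $\nu=(n)$ and $m=rn+1$, when $n$ is fixed and $r\to\infty$. By Theorem 2 and a diagonal argument, his measures, normalized and shrunk by $n^{3/2}$, tend to the law of $(A,B)$. The pair $(A,B)$ itself appears in the work of Gorin and Shkolnikov [GS] on random matrices.

For $\lambda=(1^n)$, Theorem 1 follows quickly from known results on random trees [DG], as we show below. The difficulty is the general $\lambda$, for which we know of no pair of statistics with generating function $F_\lambda$. We use instead a *signed* formula that goes back to Neguț [Ne, GN], in the form given by Blasiak, Haiman, Morse, Pun and Seelinger [BHMPS]. Expansions of such formulas into flows are known from the theory of Tesler matrices [GN, GHSR].

Our observation is that each mixed moment sees only a bounded number of flows, and sees $\nu$ only through the content of a random tableau. That content is exchangeable, and in the limit it forgets $\nu$.

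## An Algebraic Interlude

Put $M=(1-q)(1-t)$ and $[f]=(q^f-t^f)/(q-t)$, and let
$$\Omega(\zeta)=\frac{(1-\zeta)(1-qt\zeta)}{(1-q\zeta)(1-t\zeta)}=1-M\sum_{f\ge1}[f]\,\zeta^f .$$
Let $\gamma_i=\lceil in/m\rceil-\lceil (i-1)n/m\rceil$ for $1\le i\le m$. We quote from [BHMPS, §§1.1–1.3 and Lemma 2.3.1] that $F^m_\nu$ has nonnegative coefficients, and that
$$F^m_\nu=[z^0]\ s_\nu(z_1^{-1},\dots,z_m^{-1})\;z^\gamma\;\frac{\prod_{i<j}\Omega(z_i/z_j)}{\prod_{i<m}(1-qt\,z_i/z_{i+1})}. \tag{CT}$$
The fraction is expanded as a power series in the ratios $\zeta_i=z_i/z_{i+1}$. For $m=n+1$ we have $\gamma=(1^n,0)$, and (CT) is their formula for the coefficient of $s_{\nu'}$ in $\nabla e_n$.

Expand $s_\nu$ over semistandard tableaux with entries at most $m$. If a tableau has content $\mu=(\mu_1,\dots,\mu_m)$, put
$$u_i=\mu_i-\frac nm,\qquad S_i=u_1+\dots+u_i,\qquad h_i=\lfloor S_i\rfloor .$$
Then $h_0=h_m=0$ and $z^{\gamma-\mu}=\prod_{i<m}\zeta_i^{-h_i}$. The tableau therefore contributes the coefficient of $\zeta^h$ in the fraction, which we call $\Theta(h)$.

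Since $z_i/z_j=\zeta_i\cdots\zeta_{j-1}$, the factors $\Omega$ correspond to the nonempty intervals of $\{1,\dots,m-1\}$. Hence
$$\Theta(h)=\sum_{r\ge0}(-M)^r\sum_{\{I_1,\dots,I_r\}}\ \sum_{f_1,\dots,f_r\ge1}[f_1]\cdots[f_r]\ \mathbf 1\{g\ge0\}\ (qt)^{g_1+\dots+g_{m-1}}, \tag{Flow}$$
where the $I_e$ are distinct intervals and $g=h-\sum_e f_e\mathbf 1_{I_e}$.

[In [BHMPS] there is an extra variable, with $\gamma_{m+1}=0$. It changes nothing: then $h_m=-\mu_{m+1}$, so a nonzero term has $\mu_{m+1}=0$ and uses no interval containing $m$. As an example, take $m=3$ and $\nu=(2)$. Only $h=(1,0)$ and $h=(0,0)$ contribute, and they give $(qt-M)+1=q+t$.]

By (Flow), $\Theta(h)$ is symmetric in $q$ and $t$, vanishes unless $h\ge0$, and equals $q^{\sum h_i}$ when $t=1$ and $h\ge0$. Choosing the tableau uniformly at random, we get
$$E\big[q^at^b\big]=E\big[\Theta(h)\mid h\ge0\big]. \tag{PGF}$$

The conditioning is removed by the cycle lemma. Because $m$ and $n$ are coprime, $S_0,\dots,S_{m-1}$ are distinct modulo $1$. So exactly one of the $m$ rotations of $u$ has $h\ge0$, namely the one starting at the minimum of $S$. Schur polynomials are symmetric, so $u$ is exchangeable. It follows that $\Pr(h\ge0)=1/m$, and that *conditioning on $h\ge0$ has the same effect as rotating $u$ to start at the minimum of $S$.*

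## A Crash Course in the Content of a Random Tableau

In this section there is no conditioning, and Lemma 4 does not need coprimality. Write $p_r(v)=\sum_iv_i^r$, and put
$$\rho_i=\frac{m+1}2-i,\qquad \bar\nu_i=\nu_i-\frac nm,\qquad l=\bar\nu+\rho,\qquad Z=\sum_i\rho_iu_i .$$
Expanding the squares gives
$$C=p_2(l)-p_2(\rho)=p_2(\bar\nu)+\sum_{i<j}(\nu_i-\nu_j). \tag{Cas}$$

**Lemma 4.** *We always have $E\,p_2(u)=\sigma^2$ and $\operatorname{Var}Z=\sigma^2m(m+1)/12$. Suppose that $m\ge4$ and $\sigma\ge1$, and put $\delta=1/m+1/\sigma^2$. Then, with constants depending only on $r$:*

*(W1) for $r\ge3$, the $r$-th cumulant of $Z/\sqrt{\operatorname{Var}Z}$ is $O(\delta^{(r-2)/2})$;*

*(W2) $E\,p_4(u)=O(\delta\sigma^4)$ and $\operatorname{Var}p_2(u)=O(\delta\sigma^4)$;*

*(W3) $E\max_i|S_i|^r=O(\sigma^r)$.*

**Proof.** We use two specializations of the Weyl character formula. Write $\operatorname{sh}(z)=\sinh(z/2)/(z/2)$.

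*The principal specialization.* With $d_{ij}=l_i-l_j\ge j-i$, it reads
$$E\,e^{zZ}=\prod_{i<j}\frac{\operatorname{sh}(d_{ij}z)}{\operatorname{sh}((j-i)z)} .$$
So the odd cumulants of $Z$ vanish. For even $r$, the $r$-th cumulant is the $r$-th Bernoulli number times $\Delta_r/r$, where
$$\Delta_r=\sum_{i<j}\big(d_{ij}^r-(j-i)^r\big).$$
Here $\Delta_2=mC$, which gives $\operatorname{Var}Z=mC/12$.

Let $D=d_{1m}$ be the largest $d_{ij}$. By (Cas), $(\nu_1-\nu_m)^2\le2C$, so
$$D^2\le4C+2m^2\le4\delta\,mC .$$
Comparing term by term, $0\le\Delta_r\le\frac r2D^{r-2}\Delta_2$. This proves (W1).

*The one-variable specialization.* With $L_i=\nu_i+m-i$, it reads (see [GP])
$$E\,e^{z\mu_1}=\frac{(m-1)!}{(e^z-1)^{m-1}}\sum_i\frac{e^{zL_i}}{\prod_{j\ne i}(L_i-L_j)} .$$
The sum is a divided difference. Let $W$ be uniform on the simplex $\{W_i\ge0,\ \sum W_i=1\}$. The Hermite–Genocchi formula gives
$$E\,e^{zu_1}\cdot\operatorname{sh}(z)^{m-1}=E\,e^{z\sum l_iW_i}.$$
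The case $\nu=\emptyset$ shows that $\operatorname{sh}(z)^{m-1}=E\,e^{z\sum\rho_iW_i}$. So the $r$-th cumulant of $u_1$ is $K_r(l)-K_r(\rho)$, where $K_r(v)$ is the $r$-th cumulant of $\sum v_iW_i$.

The $r$-th moment of $\sum v_iW_i$ is $r!/(m(m+1)\cdots(m+r-1))$ times the complete symmetric function of degree $r$ in $v$. When $p_1(v)=0$, this gives
$$K_2=\frac{p_2}{m(m+1)},\qquad K_4=\frac{6p_4+3p_2^2}{m(m+1)(m+2)(m+3)}-\frac{3p_2^2}{m^2(m+1)^2}.$$
The first formula shows that $E\,p_2(u)=m\,Eu_1^2=\sigma^2$.

In $K_4$ the total coefficient of $p_2^2$ is negative, and $p_2(l)\ge p_2(\rho)$. Also, when $p_1(v)=0$, we have $\sum_{i<j}(v_i-v_j)^4=mp_4+3p_2^2$. Hence
$$p_4(l)-p_4(\rho)\le\Delta_4/m\le2D^2C,$$
and the fourth cumulant of $u_1$ is at most $12D^2C/m^4$. Therefore
$$E\,p_4(u)\le\frac{12D^2C}{m^3}+\frac{3\sigma^4}m=O(\delta\sigma^4).$$

*Exchangeability.* Let $E'$ denote expectation given the multiset of the $u_i$. Under $E'$, the vector $u$ is permuted uniformly. With $V=m(m+1)/12$ we have $E'Z^2=Vp_2(u)$. Jensen's inequality and (W1) now give
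$$E\,p_2(u)^r\le V^{-r}EZ^{2r}=O(\sigma^{2r}). \tag{Mom}$$
We also have
$$E'Z^4=V^2\Big(3p_2(u)^2\big(1+O(1/m)\big)+O\big(p_4(u)\big)\Big).$$

[Indeed, $E'Z^4$ is the sum, over set partitions $P$ of $\{1,2,3,4\}$, of $D_P(u)D_P(\rho)/(m(m-1)\cdots(m-|P|+1))$. Here $D_P(v)$ is the sum of $v_{i_1}v_{i_2}v_{i_3}v_{i_4}$ over the indices whose pattern of equalities is $P$. For block sizes $4$, $31$, $22$, $211$, $1111$, it equals $p_4$, $-p_4$, $p_2^2-p_4$, $2p_4-p_2^2$, $3p_2^2-6p_4$ respectively. Now use $p_2(\rho)=(m-1)V$ and $p_4(\rho)=O(m^5)$. The main term comes from the three partitions of type $22$.]

By (W1), $EZ^4=V^2\sigma^4(3+O(\delta))$. Comparing the two expressions gives $E\,p_2(u)^2=\sigma^4(1+O(\delta))$, which completes (W2).

Finally, under $E'$ the sequence $S_i/(m-i)$ is a martingale. Let $r\ge2$ be even. Doob's inequality, applied from both ends of the walk, bounds $E'\max|S_i|^r$ by a constant times $E'|S_{\lceil m/2\rceil}|^r$. Sampling with replacement can only increase this moment [Ho, Theorem 4]. Rosenthal's inequality then bounds it by
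$$O\big(p_2(u)^{r/2}+p_r(u)\big)=O\big(p_2(u)^{r/2}\big).$$
Together with (Mom), this proves (W3). ∎

**Lemma 5.** *Suppose that $\min(m,\sigma)\to\infty$. Then $S_{\lfloor ms\rfloor}/\sigma$ converges in law to the Brownian bridge. Conditioned on $h\ge0$, the process $h_{\lfloor ms\rfloor}/\sigma$ converges in law to $\mathbf e$, and its maximum has bounded moments of every order.*

**Proof.** The variables $u_i/\sigma$ are exchangeable and sum to $0$. By (W2), the sum of their squares tends to $1$ in probability, and their largest absolute value tends to $0$ in probability. These are the hypotheses of [Bi, Theorem 24.2], whose conclusion is convergence to the bridge.

The bridge almost surely has a unique minimum, so rotation to the minimum is almost surely continuous there. By Vervaat's theorem [V], this rotation turns the bridge into $\mathbf e$. Rounding down changes the path by at most $1/\sigma$. The rotated walk is bounded by $2\max|S_i|$, so (W3) gives the last claim. ∎

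## Back to the Two Degrees

We now pass to the limit in (Flow). Let $m\to\infty$, and choose a vertical scale $w\ge1$. There are two cases:

- *continuous:* $w\to\infty$, and $\omega$ is Lebesgue measure on $(0,\infty)$;
- *discrete:* $w=1$, and $\omega$ is counting measure on the positive integers.

For a bounded function $R\ge0$ on $[0,1)$, define the formal power series
$$\Phi(R;x,y)=\sum_{r\ge0}\frac{(-xy)^r}{r!}\int\varphi_1\cdots\varphi_r\ \mathbf 1\{G\ge0\}\ e^{(x+y)\int_0^1G}\ \prod_{e=1}^r ds_e\,ds'_e\,d\omega(\varphi_e),$$
where $0\le s_e<s_e'\le1$ and $G=R-\sum_e\varphi_e\mathbf 1_{[s_e,s'_e)}$.

**Lemma 6.** *Let $h\ge0$, put $H(s)=h_{\lfloor ms\rfloor}/w$, and let $\|H\|=\max H$. Let $\theta_{ij}$ be the coefficient of $x^iy^j$ in $\Theta(h)$ at $q=e^{x/(mw)}$, $t=e^{y/(mw)}$. Then*
$$|\theta_{ij}|=O\big((1+\|H\|)^{i+j}\big),$$
*with a constant depending only on $i$ and $j$. Moreover $\theta_{ij}\to[x^iy^j]\,\Phi(R;x,y)$ in each of the following situations.*

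- *In the continuous case, $H\to R$ uniformly and $R$ is continuous.*
- *In the discrete case, $H$ and $R$ are step functions with the same finite sequence of values, and the jump times of $H$ converge to those of $R$.*

**Proof.** In a nonzero term of (Flow), every $f_e$ is at most $w\|H\|$. Write
$$M=\frac{xy}{(mw)^2}\,\eta,\qquad [f]=f\,\eta_f .$$
The series $\eta$ and $\eta_f$ have constant term $1$, and their coefficients of degree $d$ are $O\big((1+\|H\|)^d/m^d\big)$. Also, $(qt)^{\sum g_i}=e^{(x+y)\int G}$, where $G(s)=g_{\lfloor ms\rfloor}/w$ lies between $0$ and $\|H\|$.

Only the terms with $r\le\min(i,j)$ contribute to $\theta_{ij}$. For each $r$, the sum of $f_1\cdots f_r/(mw)^{2r}$ over all intervals and admissible flows is at most $\|H\|^{2r}$. This proves the bound. It also shows that replacing $\eta$ and the $\eta_f$ by $1$ changes $\theta_{ij}$ by only $O\big((1+\|H\|)^{i+j}/m\big)$.

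What remains is a Riemann sum for the coefficient of $\Phi$. The interval $\{i',\dots,j'-1\}$ corresponds to $[i'/m,j'/m)$, and $f$ corresponds to $\varphi=f/w$. Write this sum as an integral, by rounding each $s_e,s'_e$ up to a multiple of $1/m$ and each $\varphi_e$ up to a multiple of $1/w$. The integrand is bounded and has bounded support, so it suffices to show that it converges almost everywhere. Only the indicator needs attention.

Fix distinct endpoints $s_e,s_e'$, which in the discrete case avoid the jumps of $R$. For large $m$ the rounded intervals are nonempty and distinct. The endpoints cut $[0,1)$ into cells. The condition $G\ge0$ says that, on each cell covered by some interval, the sum of the $\varphi_e$ covering it is at most the infimum of the path on that cell. These infima converge to those of $R$.

In the continuous case, equality in one of these finitely many conditions holds only on a null set of $(\varphi_1,\dots,\varphi_r)$. In the discrete case, the infima are eventually constant. In both cases the indicator converges almost everywhere. ∎

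Suppose now that $\min(m,\sigma)\to\infty$, and take $w=\sigma$. By Skorokhod's representation theorem, we may assume that the convergence in Lemma 5 is almost sure and uniform. Lemmas 5 and 6 show that $\theta_{ij}$ converges and is uniformly integrable. So (PGF) gives
$$E\Big[\Big(\frac a\tau\Big)^i\Big(\frac b\tau\Big)^j\Big]\longrightarrow i!\,j!\ E\big[\,[x^iy^j]\,\Phi(\mathbf e;x,y)\,\big]. \tag{Lim}$$
The right side does not depend on the sequence $(m,n,\nu)$.

## The Moments Converge, but to What?

Since the limits in (Lim) are the same for all sequences, we may identify them along any one. Take $m=n+1$ and $\nu=(n)$, so that $\tau\sim\sqrt2\,n^{3/2}$. The Garsia–Haglund formula for the $q,t$-Catalan number [Hag, Chapter 3] is
$$F_{(1^n)}(q,t)=\sum_{\alpha}t^{\sum_j j\alpha_j}\,q^{\sum_j\binom{\alpha_j}2}\prod_j{\alpha_j+\alpha_{j+1}-1\brack\alpha_{j+1}}_q ,$$
summed over the compositions $(\alpha_0,\alpha_1,\dots)$ of $n$.

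At $q=t=1$, the summand counts the plane trees with $n+1$ vertices that have $\alpha_j$ vertices at depth $j+1$. So $\alpha$ is the profile of a uniform plane tree. Drmota and Gittenberger [DG] proved that
$$\sqrt{2/n}\ \alpha_{\lfloor y\sqrt{2n}\rfloor}\longrightarrow\ell(y)$$
in law, uniformly on compact sets. The height of the tree, divided by $\sqrt n$, is tight.

Given $\alpha$, we have $b=\sum j\alpha_j$. The conditional mean and variance of $a$ are
$$\sum_j\binom{\alpha_j}2+\frac12\sum_j(\alpha_j-1)\alpha_{j+1}\qquad\text{and}\qquad\frac1{12}\sum_j(\alpha_j-1)\alpha_{j+1}(\alpha_j+\alpha_{j+1}).$$
The variance is at most $n\max_j\alpha_j^2$, which is $o(\tau^2)$ in probability. Hence, in distribution,
$$\frac{(a,b)}\tau\longrightarrow\Big(\frac12\int_0^\infty\ell(y)^2\,dy,\ \int_0^\infty y\,\ell(y)\,dy\Big)=(B,A).$$
By the symmetry in $q$ and $t$, the pair $(B,A)$ has the same law as $(A,B)$. All moments are bounded along the sequence, so the limits in (Lim) are the mixed moments of $(A,B)$.

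Now $A\le\max\mathbf e$ has all exponential moments, and therefore so does $B$. The law of $(A,B)$ is thus determined by its moments, and (Lim) gives convergence in distribution along every sequence with $\min(m,\sigma)\to\infty$. This proves the "if" part of Theorem 2.

## Finale

**The "only if" part of Theorem 2.** Setting $t=1$ in (PGF) shows that $a$ never exceeds $m$ times the largest possible value of an $S_i$. We bound this value in two ways.

First, $u$ lies in the convex hull of the permutations of $\bar\nu$. So $p_2(u)\le C$ by (Cas), and $S_i\le\sqrt{mC}$. This gives $a/\tau\le m+1$.

Second, a column of the tableau of height $d$ contributes at most
$$\min(d,i)-\frac{id}m\le\frac{d(m-d)}m$$
to $S_i$. The sum of $d(m-d)$ over all columns is $\sum_{i<j}(\nu_i-\nu_j)\le C$. So $S_i\le C/m$, which gives $a/\tau\le2\sigma$.

If $\min(m,\sigma)$ is bounded along a subsequence, then so is $a/\tau$. Since $A$ is unbounded, it cannot be the limit. ∎

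**Theorem 1(i).** Take $m=n+1$ and $\nu=\lambda'$. Then
$$C=n^2-2c(\lambda)+\frac n{n+1},\qquad n^2-2c(\lambda)\ge n,$$
so $\tau\sim\tau_\lambda$. The columns of $\nu$ have heights $\lambda_j$, so (Cas) gives
$$C\ge\sum_j\lambda_j(n+1-\lambda_j)\ge n(k+1).$$
Thus $k\to\infty$ implies $\sigma\to\infty$, and Theorem 2 applies. ∎

**Theorem 1(ii).** Now $k$ is fixed, and $\tau_\lambda\sim n\sqrt{2k+1}$. A tableau of shape $\nu=\lambda'$ is determined by $2k+1$ numbers: the $k+1$ values missing from its first column, and the $k$ entries outside that column.

Any distinct numbers larger than $k$ can be used, provided the outside entries increase along rows and columns. So the number of tableaux has order $m^{2k+1}$, and $F_\lambda(1,1)$ has order $n^{2k}$. Only $O(m^{2k})$ tableaux have a repetition among the $2k+1$ numbers. Hence, with probability $1-O(1/m)$, the vector $(\mu_i-1)$ has $k$ entries $+1$, has $k+1$ entries $-1$, and is zero elsewhere. This event is invariant under rotation.

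For $i<m$ we have $h_i=\sum_{j\le i}(\mu_j-1)$. Given the event above and $h\ge0$, the last entry is $-1$. By exchangeability, the other $2k$ nonzero entries form a uniform Dyck word in uniform positions. So $h_{\lfloor ms\rfloor}$ converges in law to $R_k$, in the sense required by Lemma 6.

We always have $h_i\le k$. The discrete case of Lemma 6 therefore shows that all mixed moments of $(a,b)/n$ converge, to limits that depend only on $k$. These variables are bounded, so they converge in distribution to a law $\Lambda_k$ that depends only on $k$.

To identify $\Lambda_k$, consider the coefficient of a monomial with exponents $(n-k,1^k)$ in $\nabla e_n$. It equals $\sum_\lambda K_\lambda F_\lambda$, where $K_\lambda$ is the Kostka number of shape $\lambda$ and content $(n-k,1^k)$. These numbers are bounded, vanish when $n-\lambda_1>k$, and are positive when $n-\lambda_1=k$. Since $F_\lambda(1,1)$ has order $n^{2(n-\lambda_1)}$, the terms with $n-\lambda_1=k$ dominate. So this polynomial also has limit law $\Lambda_k$.

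By the shuffle theorem [CM], the same coefficient is $\sum q^{dinv}t^{area}$. The sum is over Dyck paths whose north steps are labelled by $n-k$ ones and by $2,\dots,k+1$, increasing strictly up each column. If the $i$-th north step has level $d_i$ and label $v_i$, then $area=\sum d_i$ and
$$dinv=\#\{i<j:\ d_i=d_j,\ v_i<v_j\}+\#\{i<j:\ d_i=d_j+1,\ v_i>v_j\}.$$

In all but a fraction $O(1/n)$ of these objects, each of the $k$ large labels sits directly above a $1$, in a column of length two. There are then $k$ empty columns. Each such path has exactly $k!$ labellings, so the rescaled sequence of levels converges to $R_k$.

A large label at level $j+1$ forms a $dinv$ pair with every earlier $1$ at level $j+1$, and with every later $1$ at level $j$. There are only $O(1)$ other pairs. Thus $(area,dinv)/n\to(A_k,B_k)$. Since $\Lambda_k$ is symmetric, it is the law of $(A_k,B_k)$.

The largest point of the support of $A_k/\sqrt{2k+1}$ is $k/\sqrt{2k+1}$, which increases strictly with $k$, while $A$ is unbounded. So all these limit laws are distinct. Passing to subsequences gives the last assertion of Theorem 1. ∎

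## Encore: A Local Law, and Random Matrices

**Proof of Theorem 3.** Write $d_{TV}$ for total variation distance. The main step is to show that
$$\lim_{\varepsilon\to0}\ \limsup\ \max_{0\le j\le\varepsilon\tau}d_{TV}(a,a+j)=0. \tag{Shift}$$
By (PGF) at $t=1$ and the cycle lemma, we may take
$$a=\sum_{i=0}^{m-1}S_i-m\min_iS_i-\frac{m-1}2,$$
for an unconditioned tableau.

Fix $J$, and cut $\{1,\dots,m\}$ into $J$ consecutive blocks of nearly equal size. The polynomial $s_\nu$ is a nonnegative combination of products of Schur polynomials, one in the variables of each block. So we can sample $\mu$ in two stages. First choose a tuple of shapes $\kappa=(\kappa^1,\dots,\kappa^J)$. Then fill the blocks with the contents of independent uniform tableaux of these shapes.

The tuple $\kappa$ determines $S$ at the ends of the blocks. Let $I$ be the block at whose start $S$ is largest. Define $a'$ like $a$, but omit from the minimum the times strictly inside $I$.

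If $a\ne a'$, then within one block the walk falls from its highest block-end value to its global minimum. The Brownian bridge is continuous and not constant. So by Lemma 5 this has probability at most $\beta_J+o(1)$, where $\beta_J\to0$ as $J\to\infty$.

Given $\kappa$ and the contents of the other blocks, $a'$ is a constant plus $Z_I$, the statistic $Z$ of the tableau in block $I$. The law of $Z_I$ is unimodal, because principal specializations of Schur polynomials are unimodal [Mac, I.8, Example 4]. Consequently the laws of $Z_I$ and $Z_I+j$ cross only once, and
$$d_{TV}(Z_I,Z_I+j)=\sup_x\Pr(x-j<Z_I\le x). \tag{Uni}$$

We need $Z_I$ to be spread out. Let $Q_p$ be the sum of the squared deviations of the $\mu_i$ in block $p$ from their average. By (W2), (W3) and exchangeability, $Q_p/\sigma^2\to1/J$ in probability. By Lemma 4, $E[Q_p\mid\kappa]=\sigma(\kappa^p)^2$, where $\sigma(\kappa^p)$ is the parameter $\sigma$ of that block. Markov's inequality shows, for every $\eta>0$, that
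$$\Pr\big(\sigma(\kappa^p)^2\le\eta\sigma^2/J^2\text{ for some }p\big)\le2\eta+o(1).$$

Outside this event, $Z_I$ has standard deviation at least $c_0\tau$, where $c_0=c_0(\eta,J)>0$. By (W1) it is also asymptotically normal, uniformly in $\kappa$. So for $j\le\varepsilon\tau$, the right side of (Uni) is at most $\varepsilon/c_0+o(1)$. Altogether,
$$d_{TV}(a,a+j)\le2\beta_J+2\eta+\varepsilon/c_0+o(1).$$
Letting $\varepsilon\to0$, and then $\eta\to0$ and $J\to\infty$, proves (Shift).

Now let $U$ be independent of $a$ and uniform on $\{0,\dots,\lfloor\varepsilon\tau\rfloor-1\}$. By Theorem 2,
$$\tau\Pr(a+U=\lfloor x\tau\rfloor)\longrightarrow\varepsilon^{-1}\Pr(x-\varepsilon<A\le x)$$
for every $x$, and hence in $L^1$ by Scheffé's lemma. As $\varepsilon\to0$, the right side tends to $f_A$ in $L^1$. By (Shift), removing $U$ costs an error that vanishes with $\varepsilon$. The statement for $b$ follows by symmetry. ∎

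The proof of Theorem 2 also yields an identity of power series,
$$E\,e^{xA+yB}=E\,\Phi(\mathbf e;x,y),$$
with $\omega$ equal to Lebesgue measure. It expresses each mixed moment of $(A,B)$ as a finite sum in which local time does not appear, and the symmetry between $A$ and $B$ is visible term by term.

Gorin and Shkolnikov [GS, §2] proved that the points $\xi_i$ of the Airy$_\beta$ process satisfy
$$E\sum_ie^{T\xi_i/2}=\sqrt{2/\pi}\;T^{-3/2}\,E\,e^{-xA+2xB/\beta},\qquad x=T^{3/2}/2 .$$
So, when $n-\lambda_1\to\infty$ and $q=e^{-x/\tau_\lambda}$, the ratio $F_\lambda(q,q^{-2/\beta})/F_\lambda(1,1)$ converges, coefficient by coefficient in $x$, to the last expectation. In this way every isotypic component far from the trivial one encodes the edge density of the $\beta$-ensembles, for all $\beta$ at once.

Theorem 3 treats one grading at a time. We have not proved a local limit theorem for the pair $(a,b)$ in a general isotypic component.

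## References

[BZ] A. Baxter and D. Zeilberger, *The number of inversions and the major index of permutations are asymptotically joint-independently-normal*, arXiv:1004.1160.

[BY] P. Biane and M. Yor, *Valeurs principales associées aux temps locaux browniens*, Bull. Sci. Math. **111** (1987).

[BKS] S. Billey, M. Konvalinka and J. Swanson, *Asymptotic normality of the major index on standard tableaux*, Adv. in Appl. Math. **113** (2020).

[Bi] P. Billingsley, *Convergence of Probability Measures*, first edition, Wiley, 1968.

[BHMPS] J. Blasiak, M. Haiman, J. Morse, A. Pun and G. Seelinger, *A shuffle theorem for paths under any line*, Forum Math. Pi **11** (2023); arXiv:2102.07931.

[CM] E. Carlsson and A. Mellit, *A proof of the shuffle conjecture*, J. Amer. Math. Soc. **31** (2018).

[Ca] I. Cavey, *q,t-Catalan measures*, arXiv:2210.07112.

[DH] P. Diaconis and A. Hicks, *Probabilizing parking functions*, Adv. in Appl. Math. **89** (2017).

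[DG] M. Drmota and B. Gittenberger, *On the profile of random trees*, Random Structures Algorithms **10** (1997).

[GP] V. Gorin and G. Panova, *Asymptotics of symmetric polynomials with applications to statistical mechanics and representation theory*, Ann. Probab. **43** (2015).

[GS] V. Gorin and M. Shkolnikov, *Stochastic Airy semigroup through tridiagonal matrices*, Ann. Probab. **46** (2018).

[GHSR] E. Gorsky, G. Hawkes, A. Schilling and J. Rainbolt, *Generalized q,t-Catalan numbers*, arXiv:1905.10973.

[GN] E. Gorsky and A. Neguț, *Refined knot invariants and Hilbert schemes*, J. Math. Pures Appl. **104** (2015).

[Hag] J. Haglund, *The q,t-Catalan Numbers and the Space of Diagonal Harmonics*, Amer. Math. Soc., 2008.

[Hai] M. Haiman, *Vanishing theorems and character formulas for the Hilbert scheme of points in the plane*, Invent. Math. **149** (2002).

[Ho] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. **58** (1963).

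[Ja] S. Janson, *Brownian excursion area, Wright's constants in graph enumeration, and other Brownian areas*, Probab. Surv. **4** (2007).

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, second edition, Oxford, 1995.

[Me1] A. Mellit, *Toric braids and (m,n)-parking functions*, Duke Math. J. **170** (2021).

[Me2] A. Mellit, *Homology of torus knots*, Geom. Topol. **26** (2022).

[Ne] A. Neguț, *The shuffle algebra revisited*, Int. Math. Res. Not. (2014).

[Sw] J. Swanson, *On a theorem of Baxter and Zeilberger via a result of Roselle*, arXiv:1902.06724.

[Ta] L. Takács, *A Bernoulli excursion and its various applications*, Adv. in Appl. Probab. **23** (1991).

[V] W. Vervaat, *A relation between Brownian bridge and Brownian excursion*, Ann. Probab. **7** (1979).
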